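\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Subtracting a singlet breaks subadditivity\\
of the Wigner-Yanase entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hansen disproved the conjecture that the Wigner-Yanase entropy is subadditive by evaluating both sides of the inequality for a particular state of two qubits. We give a short proof in which no numbers are compared. Subtracting a little of the singlet from a product state leaves the entropy of the pair unchanged and lowers the entropy of each part. The resulting state is positive definite, and it serves at once for all the Wigner-Yanase-Dyson entropies and all the metric adjusted skew informations.
\end{abstract}

\section{Introduction}

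For a positive definite operator $\rho$ and a self-adjoint operator $k$ on a finite dimensional Hilbert space, the quantity
\[
S_p(\rho,k)=\frac12\tr[\rho^p,k][\rho^{1-p},k]\qquad 0<p<1
\]
is called the Wigner-Yanase-Dyson entropy, and $S=S_{1/2}$ is the Wigner-Yanase entropy \cite{WY}. Let $\rho_{12}$ be a state on $H_1\otimes H_2$ with partial traces $\rho_1$ on $H_1$ and $\rho_2$ on $H_2$, let $k_1,k_2$ be observables of the two parts, and put $k_{12}=k_1\otimes1+1\otimes k_2$. Wigner and Yanase conjectured, for $p=1/2$, the subadditivity inequality
\begin{equation}\label{SA}
S_p(\rho_{12},k_{12})\le S_p(\rho_1,k_1)+S_p(\rho_2,k_2).
\end{equation}
They knew that it holds for pure states, and with equality for product states. Both sides are homogeneous of degree one in $\rho_{12}$, so the normalization of the trace plays no role.

Hansen \cite{H1} refuted the conjecture with a positive definite $4\times4$ matrix, computing the square roots and commutators involved. He announced the failure of (\ref{SA}) for the other values of $p$ without proof. Seiringer \cite{S} then found, with the help of a computer, a pure state of three qubits violating the tripartite inequality. Takagi \cite{T} proved the failure for every metric adjusted skew information, and Marvian and Spekkens \cite{MS} for every faithful measure of asymmetry. These two proofs rest on monotonicity under covariant operations and on a procedure that spreads asymmetry over a large number of subsystems.

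The earlier example closest to ours comes from the work of Luo and his coauthors, cf.\ \cite{L,CLL}; we quote it, and its attribution, from memory. It takes both observables to be the Pauli matrix $\sigma_x$, and the state to be a mixture with weights $(n-2)/n$ and $2/n$ of the vectors $e_1\otimes e_1$ and $(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. Evaluating the two sides of (\ref{SA}) for $p=1/2$ reveals a violation when $n>10$. That state is singular, and no fixed $n$ works for all $p$.

We use the same observables, and our state is also diagonal in the singlet-triplet basis. The new step is to start from a case of equality in (\ref{SA}) and move in a direction that the left hand side cannot see. The entropy of the pair then need not be evaluated, there is no threshold to locate, and the only inequality used is the concavity of $t^q$ for $0<q<1$.

\section{The WYD-entropies are not subadditive}

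Let $H_1=H_2=\mathbf C^2$ with standard basis $(e_1,e_2)$, and let $P$ be the projection on the singlet vector
\[
\omega=\frac{1}{\sqrt2}(e_1\otimes e_2-e_2\otimes e_1).
\]
Take any $a>b>0$ with $a+b=1$ and any $\delta$ with $0<\delta<ab$, and set
\begin{equation}\label{example}
\sigma=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
k_1=k_2=k=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\rho_{12}=\sigma\otimes\sigma-\delta P.
\end{equation}
We prove that \emph{$\rho_{12}$ is positive definite and violates (\ref{SA}) for every $p\in(0,1)$.}

\medskip
\emph{The entropy of the pair is unchanged.} We have
\[
(\sigma\otimes\sigma)\omega=ab\,\omega\qquad\text{and}\qquad k_{12}\,\omega=0.
\]
The subtraction therefore only lowers one eigenvalue of $\sigma\otimes\sigma$ from $ab$ to $ab-\delta>0$. Hence $\rho_{12}$ is positive definite, and each power $\rho_{12}^q$ differs from $(\sigma\otimes\sigma)^q$ by a multiple of $P$. Since $P$ commutes with $k_{12}$, we get
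\begin{equation}\label{pair}
S_p(\rho_{12},k_{12})=S_p(\sigma\otimes\sigma,k_{12})=2S_p(\sigma,k).
\end{equation}
The last equality is the familiar additivity on product states. To check it, insert $[\sigma^q\otimes\sigma^q,k_{12}]=[\sigma^q,k]\otimes\sigma^q+\sigma^q\otimes[\sigma^q,k]$ for $q=p$ and $q=1-p$ in the definition, and use $\tr\sigma=1$ and $\tr[\sigma^q,k]\sigma^{1-q}=0$.

\medskip
\emph{The entropy of each part is lowered.} Both partial traces of $P$ are half the identity, so $\rho_1=\rho_2=\diag(a-\delta/2,\,b-\delta/2)$. For $x>y>0$ the definition gives
\[
S_p(\diag(x,y),k)=-(x^p-y^p)(x^{1-p}-y^{1-p}).
\]
Since $t^q$ is increasing and strictly concave for $0<q<1$, both factors are positive and grow strictly when $x$ and $y$ are lowered by the same amount. Thus $S_p(\rho_i,k_i)<S_p(\sigma,k)$ for $i=1,2$, and (\ref{pair}) yields
\[
S_p(\rho_1,k_1)+S_p(\rho_2,k_2)<S_p(\rho_{12},k_{12}).
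\]
This completes the proof.

\medskip
As an illustration, the choice $a=3/4$, $b=1/4$, $\delta=1/8$ gives, after normalization, the density matrix
\[
\frac1{14}\begin{pmatrix}
9&0&0&0\\
0&2&1&0\\
0&1&2&0\\
0&0&0&1
\end{pmatrix}.
\]
Letting $\delta$ tend to zero, we find counterexamples arbitrarily close to a product state. Strong subadditivity,
\[
S_p(\rho_{123},k_{123})+S_p(\rho_2,k_2)\le S_p(\rho_{12},k_{12})+S_p(\rho_{23},k_{23}),
\]
fails as well, because it reduces to subadditivity when the middle space is one-dimensional. This last remark is due to Lieb and Seiringer, cf.\ \cite{H1}.

\section{Metric adjusted entropies}

The same state works far beyond the power functions. Let $f$ be a positive non-decreasing function on $(0,\infty)$ with $f(t)=tf(t^{-1})$, and put
\[
c(x,y)=\frac1{xf(y/x)},\qquad F(x,y)=(x-y)^2c(x,y)\qquad x,y>0.
\]
The function $F$ is symmetric and homogeneous of degree one. Fix a constant $m>0$. If $\rho$ has orthonormal eigenvectors $u_i$ with eigenvalues $r_i>0$, we set
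\begin{equation}\label{general}
E^c(\rho,k)=-m\sum_{i<j}F(r_i,r_j)\,|(u_i\mid ku_j)|^2.
\end{equation}
When $f$ is operator monotone with $f(1)=1$ and $m=f(0)>0$, this is minus the metric adjusted skew information of \cite{H2}, written in an eigenbasis. In particular, the $\lambda$-entropies of \cite{H1} correspond to
\[
c(x,y)=\frac{1+\lambda}{2}\left(\frac1{x+\lambda y}+\frac1{\lambda x+y}\right)\qquad 0<\lambda\le1.
\]
We show that \emph{the data (\ref{example}) violate subadditivity of every $E^c$.} Operator monotonicity is not needed.

Put $s=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. The vectors $e_1\otimes e_1$, $s$, $e_2\otimes e_2$, $\omega$ are eigenvectors of $\rho_{12}$ with eigenvalues $a^2$, $ab$, $b^2$, $ab-\delta$. The operator $k_{12}$ annihilates $\omega$ and maps both $e_1\otimes e_1$ and $e_2\otimes e_2$ to $\sqrt2\,s$. Only two terms therefore survive in (\ref{general}), and by homogeneity and $a+b=1$ we obtain
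\[
E^c(\rho_{12},k_{12})=-2m\bigl(F(a^2,ab)+F(ab,b^2)\bigr)=-2m(a-b)^2c(a,b).
\]
For the two parts we have
\[
E^c(\rho_1,k_1)+E^c(\rho_2,k_2)=-2m(a-b)^2c(a-\delta/2,\,b-\delta/2).
\]
When $x>y$ are lowered by the same amount, both $x$ and $y/x$ decrease, so $xf(y/x)$ decreases strictly. Hence $c(a-\delta/2,\,b-\delta/2)>c(a,b)$, and
\[
E^c(\rho_1,k_1)+E^c(\rho_2,k_2)<E^c(\rho_{12},k_{12}).
\]
Takagi's theorem \cite{T} thus already holds for two qubits, with one state and one pair of observables for all the metrics.

\end{document}
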